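\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand\ot{\otimes}
\newcommand\Z{\mathbb{Z}}
\newcommand\M{\mathsf{M}}
\newcommand\C{\mathsf{C}}
\newcommand\ka{\kappa}
\newcommand\Pm{\mathcal{P}(m)}
\newcommand\Jm{\mathcal{J}(m)}

\title{Ballot Sequences in Periodic Cellular Automata\\ of Arbitrary Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A word in two letters with at least as many $1$'s as $2$'s has a cyclic
shift that is a ballot sequence. Takagi extended this fact to the periodic
box-ball system with cells of a common capacity. We extend it to any number
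of letters and to any tensor product of Kirillov--Reshetikhin crystals of
type $A^{(1)}_n$. We show that periodic carriers can change a path of dominant
weight into a ballot sequence if and only if the path admits a periodic
carrier of every shape. If the vacancy numbers are positive, then $n$ of the
time evolutions suffice. On these level sets we also prove the inverse
scattering scheme conjectured by Kuniba and Takagi.
\end{abstract}

\noindent\textit{Keywords:} periodic box-ball system, crystal bases,
rigged configurations, cycle lemma, inverse scattering

\section{Introduction}\label{sec:1}

The box-ball system \cite{TS} is a cellular automaton whose states
decompose into solitons. Its periodic version \cite{YT} has a commuting
family of time evolutions, which Kuniba, Takagi and Takenouchi \cite{KTT}
linearized by means of rigged configurations. Rigged configurations
correspond to ballot sequences, so the first step of their method is to move
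a given state to a ballot sequence. For two letters and cells of capacity
one, the cycle lemma \cite{DM} does this.

For larger cells a cyclic shift is not enough. Takagi \cite{T} proved that
an evolvable state with two letters, cells of capacity $s$ and nonnegative
weight becomes a ballot sequence under the time evolutions $T_{s-1}$ and
$T_s$. Kuniba and Sakamoto \cite{KS} used his theorem to solve the initial
value problem of that system.

The automata with $n+1$ letters and arbitrary rectangular cells were studied
by Kuniba and Takenouchi \cite{KTe}, who conjectured formulas for the periods
and for the numbers of states. For cells holding one letter, Kuniba and
Takagi \cite{KT} derived such formulas from three conjectures on a level set
with positive vacancy numbers: the time evolutions act on it bijectively,
every orbit contains a ballot sequence, and the resulting map to angle
variables is a well-defined bijection that linearizes the dynamics. We know
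of no earlier proof of these conjectures for $n\ge2$. There is also an
approach to periodic systems through tropical spectral curves, for which see
refs.~\cite{IKT,ILP} and the recent paper \cite{G}.

This paper has two aims. The first is to solve the ballot sequence problem
for all these automata. Our main result, Theorem \ref{th:main}, gives a
necessary and sufficient condition for a state to reach a ballot sequence.
It assumes nothing about the rank, the shapes of the cells or the vacancy
numbers. Theorem \ref{th:few} names a small set of carriers that suffices.
The second aim is to prove the three conjectures above, for arbitrary
rectangular cells (Theorems \ref{th:unique} and \ref{th:ist}). In Takagi's
setting we recover his theorem and find that $T_1$ alone often suffices, for
instance whenever the number of cells is odd (Corollary \ref{cor:rank1}).

Let us describe the method. Takagi's proof follows the local minima of a
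height function. We instead feed the repeated path $ppp\cdots$ into the
algorithm that builds rigged configurations. The strings that it leaves
behind form quasi-periodic sequences. If we cut these sequences at suitable
places, the first part is the rigged configuration of a list of carriers,
and the next period is that of the ballot sequence which they create. When
$p$ is already a ballot sequence, these sequences are the extended riggings
of refs.~\cite{KTT,KT}.

In \S\ref{sec:2} we define the automata and state the results. In
\S\ref{sec:3} we show that some power $p^k$ of any path of dominant weight
is connected with ballot sequences. The algorithm is recalled in
\ref{sub:states} and \ref{sub:concat}, the quasi-periodic sequences are found
in \ref{sub:profile}, and the cut is made in \ref{sub:period} and
\ref{sub:create}. In \ref{sub:reverse} we reverse the direction of time.
In \S\ref{sec:4} we pass from $p^k$ to $p$ and complete the proofs.
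Open points are listed in \S\ref{sec:5}, and a bound on the lengths of strings
is proved in Appendix \ref{app:a}.

\section{Periodic Cellular Automata of Type $A^{(1)}_n$}\label{sec:2}

\subsection{Crystals and combinatorial $R$}

Fix $n\ge1$. A \textbf{node} is a pair $\ka=(a,l)$ of a color $1\le a\le n$
and a length $l\ge1$. The Kirillov--Reshetikhin crystal $B^\ka=B^{a,l}$
consists of the semistandard tableaux with $a$ rows, $l$ columns and entries
in $\{1,\dots,n+1\}$. Let $u^\ka$ be the one whose $i$-th row is filled with
$i$.

A \textbf{path} is an element $p$ of a product
$B=B^{\ka_1}\ot\cdots\ot B^{\ka_L}$, taken in Kashiwara's convention. Its
\textbf{type} $t(p)$ is the function on nodes that counts the factors of each
shape. We write $pq$ for $p\ot q$ and $p^k$ for $p^{\ot k}$. The word of $p$
is obtained by reading the factors from left to right, and each factor along
its rows from right to left, top row first. We call $p$ \textbf{dominant} if
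its letters satisfy $\#1\ge\#2\ge\cdots\ge\#(n+1)$. We call it a
\textbf{ballot sequence} if every prefix of its word does so. Ballot sequences
are the highest weight elements.

The \textbf{combinatorial $R$} is the unique isomorphism of affine crystals
$B^{a,l}\ot B^{r,s}\to B^{r,s}\ot B^{a,l}$. It is characterized by preserving
the product tableau. The \textbf{local energy} $H(vb)$ is the number of boxes
of this tableau outside the row-wise sum of the two rectangles \cite{Sh}.
Let $G_a(p)$ be the largest total length of $a$ disjoint weakly decreasing
subwords of the word of $p$. By Greene's theorem \cite{Gr} it is the size of
the first $a$ rows of the product tableau. The shape $\rho$ of the product of
$v\in B^{a,l}$ and $b\in B^{r,s}$ contains both rectangles and has
$\rho_1\le l+s$ and $\rho_{r+1}\le l$. Hence
\begin{equation}\label{eq:H}
H(vb)=al+s\min(a,r)-G_a(vb).
\end{equation}

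We write $X\simeq Y$ if two paths are related by a sequence of $R$'s. The map
$R$ is involutive, is the identity on $B^\ka\ot B^\ka$, and satisfies the
Yang--Baxter relation. So a class of $\simeq$ has exactly one member for each
ordering of the shapes. In particular common left or right factors can be
cancelled.

For a function $x$ on nodes, extended by zero, put
\begin{gather*}
(\M x)_{a,l}=\sum_k\min(l,k)\,x_{a,k},\qquad
(\Delta x)_{a,l}=2x_{a,l}-x_{a,l-1}-x_{a,l+1},\\
(\C x)_{a,l}=2x_{a,l}-x_{a-1,l}-x_{a+1,l}.
\end{gather*}
The map $\M$ is a bijection from the finitely supported functions to the
functions that are eventually constant in $l$, with inverse $\Delta$. The
matrix $\M\C=\C\M$ is symmetric and positive definite. For finitely supported
$d,\nu$ the \textbf{vacancy numbers} are $P=P(d,\nu)=\M(d-\C\nu)$. Thus
\begin{equation}\label{eq:vac}
\Delta P+\C\nu=d.
\end{equation}
The following facts are standard.

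\begin{lemma}\label{lem:vac}
Suppose $d,\nu\ge0$, and $P_\ka\ge0$ wherever $\nu_\ka>0$. Then $P\ge0$
everywhere. If $P_{a,l}=\nu_{a,l}=0$, then
$d_{a,l}=P_{a,l\pm1}=\nu_{a\pm1,l}=0$.
\end{lemma}
\begin{proof}
By \eqref{eq:vac}, $P$ is concave in $l$ wherever $\nu$ vanishes. It is zero
at $l=0$ and eventually constant, so $P\ge0$. The second claim is then read
off from \eqref{eq:vac} at $(a,l)$.
\end{proof}

\subsection{Carriers and time evolutions}

Let $p\in B$ and $v\in B^\ka$. Moving $v$ through $p$ by $R$ gives
$vp\simeq p'v'$ with $p'\in B$ and $v'\in B^\ka$. Let $E(v;p)$ be the sum of
the local energies met on the way. If $v'=v$, we call $v$ a
\textbf{periodic carrier} and $p\mapsto p'$ a \textbf{transition} at $\ka$.
Suppose that a periodic carrier exists, and that $p'$ and the local energies
do not depend on its choice. Then we write $p'=T_\ka(p)$ and call $T_\ka$ a
\textbf{time evolution}. The path is \textbf{evolvable} if this holds for
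every $\ka$ \cite{KTe,KT}.

For $p,q\in B$, a chain of transitions from $p$ to $q$ with carriers
$v_1,\dots,v_k$ is the same as a relation
\begin{equation}\label{eq:conj}
Vp\simeq qV,\qquad V=v_k\cdots v_1.
\end{equation}

Since $B^\ka$ is finite, the carriers obtained by sending $u^\ka$ through $p$
repeatedly are eventually periodic. So there is a rational number
$e_\ka=e_\ka(p)$, the \textbf{mean energy}, such that
\begin{equation}\label{eq:mean}
E(u^\ka;p^N)=Ne_\ka+O(1)\qquad(N\to\infty).
\end{equation}
The next proposition is proved in \ref{sub:profile} and \ref{sub:reverse}.

\begin{proposition}\label{prop:mean}
Let $p$ be dominant.
\begin{enumerate}
\item We have $e=\M m$ with a finitely supported $m\ge0$, and
$\pi:=P(t(p),m)\ge0$.
\item Transitions preserve $e$. Every periodic carrier $v\in B^\ka$ of $p$
has $E(v;p)=e_\ka$.
\end{enumerate}
\end{proposition}

We call $m$ the \textbf{soliton content} of $p$, and $\pi$ its vacancy
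numbers. For an evolvable path they are those of refs.~\cite{KTe,KT}. A node
$\ka$ is a \textbf{block} if $m_\ka>0$. It is a \textbf{null block} if
$m_\ka>0$ and $\pi_\ka=0$, and it is \textbf{flat} if $m_\ka=\pi_\ka=0$.

\subsection{The ballot sequence problem}

Two examples show what can happen for three letters.

\begin{example}
Let $n=2$ and $B=(B^{1,1})^{\ot L}$, so that $T_{1,1}$ is the right cyclic
shift. Write $\bar k\in B^{2,1}$ for the column that lacks the letter $k$.
With letters taken modulo $3$ we have
\[
\bar k\ot i\simeq i\ot\bar k\quad(i\ne k),\qquad
\bar k\ot k\simeq(k+1)\ot\overline{k+1}.
\]
No cyclic shift of $p=211321312$ is a ballot sequence. The periodic carrier
$\bar3$ changes $p$ into $211122313$, which is a cyclic shift of the ballot
sequence $111223132$.
\end{example}

\begin{example}
The path $p=132$ sends the carriers $\bar1,\bar2,\bar3$ to
$\bar3,\bar3,\bar1$, so none of them is periodic. But $\bar1$ is periodic for
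$p^2$. It changes $p^2$ into $233112$, a cyclic shift of $112233$.
\end{example}

Our main result says that a missing carrier is an obstruction, and the only
one.

\begin{theorem}\label{th:main}
Let $p\in B^{\ka_1}\ot\cdots\ot B^{\ka_L}$ be dominant. The following are
equivalent.
\begin{enumerate}
\item A chain of transitions leads from $p$ to a ballot sequence.
\item A chain of transitions leads from a ballot sequence to $p$.
\item The path $p$ has a periodic carrier in every $B^\ka$.
\item All the mean energies $e_\ka(p)$ are integers.
\end{enumerate}
In particular they hold for every evolvable dominant path, and for some power
of every dominant path.
\end{theorem}

We call a dominant path \textbf{integral} if it satisfies Item 4. Few shapes
of carriers are needed in Item 1. For an integer $h\ge1$ let $K_h$ consist of
the following nodes, those of length $0$ being dropped:
\begin{itemize}
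\item $(a,h-1)$ and $(a,h)$ for every color $a$;
\item $(a,l-1)$ for every null block $(a,l)$ with $l<h$;
\item $(a,l+1)$ for every null block $(a,l)$ with $l\ge h$ that is not the
longest block of its color.
\end{itemize}

\begin{theorem}\label{th:few}
If $p$ is integral and $h\ge1$, then a chain of transitions at nodes of $K_h$
leads from $p$ to a ballot sequence.
\end{theorem}

For an integer-valued $m$, let the \textbf{level set} $\Pm$ be the set of
dominant paths in $B$ with soliton content $m$. We always assume that it is
not empty. Away from flat nodes the transitions are time evolutions.

\begin{theorem}\label{th:unique}
If $\ka$ is not flat, every $p\in\Pm$ has exactly one periodic carrier in
$B^\ka$. The maps $T_\ka$ for these nodes are commuting bijections of $\Pm$.
\end{theorem}

\begin{coro}\label{cor:regular}
Suppose $\pi>0$ at every node. Then every $p\in\Pm$ is evolvable, and
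$T_{1,1}^{d_1}T_{2,1}^{d_2}\cdots T_{n,1}^{d_n}(p)$ is a ballot sequence for
some $d_1,\dots,d_n\ge0$.
\end{coro}

If every color has a block, it is enough to assume $\pi>0$ at the blocks, by
the concavity used in Lemma \ref{lem:vac}. For $n=1$ we omit the color and
obtain the following.

\begin{coro}\label{cor:rank1}
Let $n=1$ and $s\ge2$, and let $p\in(B^{1,s})^{\ot L}$ be dominant and
evolvable.
\begin{enumerate}
\item If $\pi_1>0$, in particular if $L$ is odd, then some $T_1^j(p)$ is a
ballot sequence.
\item If $\pi_2>0$ and $2\le h\le s$, then some $T_h^iT_{h-1}^j(p)$ is a
ballot sequence.
\item In every case some $T_s^iT_{s-1}^j(p)$ is a ballot sequence.
\end{enumerate}
\end{coro}

Item 3 is Takagi's theorem. The hypothesis of Item 1 cannot be dropped: the
path $(221)(111)(221)(221)$ of ref.~\cite{T} has no ballot sequence in its
$T_1$-orbit.

\section{Proof for a Power of the Path}\label{sec:3}

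\subsection{Rigged configurations and states}\label{sub:states}

A \textbf{string} is a pair $(\ka,c)$ of a node and an integer $c\ge0$, its
\textbf{corigging}. It is \textbf{singular} if $c=0$. A \textbf{state} $S$ is
a finite multiset of strings, and $\nu(S)_\ka$ is its number of strings at
$\ka$. We write $\cup$ for the union of multisets, and $S+P$ for the state in
which each $(\ka,c)$ is replaced by $(\ka,c+P_\ka)$. A state is a
\textbf{rigged configuration of type $d$} if all its strings have
$c\le P(d,\nu(S))_\ka$. The usual rigging is the difference of the two sides.

We quote the following results of Kirillov, Schilling and Shimozono
\cite{KSS}; see also \cite[\S4]{Sch}, where the factors are written in the
opposite order. For each $B$ there is a bijection $X\mapsto[X]$ from the
ballot sequences in $B$ to the rigged configurations of the same type. It is
invariant under $R$. The total length of the strings of color $a$ in $[X]$ is
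\begin{equation}\label{eq:size}
\sum_b\bigl(s\min(a,r)-\#_{\le a}(b)\bigr),
\end{equation}
where $b\in B^{r,s}$ runs over the factors of $X$ and $\#_{\le a}$ counts the
letters $\le a$. Equivalently, the vacancy number at $(a,l)$ equals
$\#a-\#(a+1)$ for large $l$.

The bijection is computed by reading the factors from left to right. Each
factor is read column by column from the right, and each column from the top.
There are three kinds of \textbf{steps}.
\begin{description}
\item[I.] \textit{Append a letter $k$ as a factor in $B^{1,1}$.} Put
$l_k=\infty$. For $a=k-1,\dots,1$ take a longest singular string of color $a$
with length $l_a\le l_{a+1}$, or a new string with $l_a=0$ if there is none.
Lengthen these strings by one and keep them singular.
\item[II.] \textit{Merge the last factors $B^{r-1,1}\ot B^{1,1}$ into
$B^{r,1}$.} Take a singular string of length $1$ of each color $a<r$ and
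discard it.
\item[III.] \textit{Merge the last factors $B^{r,s-1}\ot B^{r,1}$ into
$B^{r,s}$.} No string is taken.
\end{description}
The strings not taken keep their riggings. Their coriggings therefore change
as the vacancy numbers do, by at most $2$ in each step. Every intermediate
state is the rigged configuration of the ballot sequence read so far. The
inverse steps have the same nature. The inverse of Step I shortens singular
strings, and their lengths and the letter $k$ are determined by the set of
nodes that carry a singular string.

These rules refer only to the state and to the tableau being read. This
allows us to read any path $b$ from any state $S$. Choose a type $d$ with all
$d_{a,1}$ large. Then $S=[X]$ for a ballot sequence $X$ of type $d$, and $Xb$
is a ballot sequence too. The state $S\cdot b:=[Xb]$ does not depend on $d$.
We put $[b]=\emptyset\cdot b$, which agrees with the old notation for ballot
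sequences. The quoted results imply that
\begin{itemize}
\item $(S\cdot b)\cdot b'=S\cdot bb'$, and $S\cdot b=S\cdot b'$ if
$b\simeq b'$;
\item for each $B$, every state is $S\cdot b$ for exactly one state $S$ and
one $b\in B$. We say that it \textbf{ends with} $b$.
\end{itemize}
A string that is not taken while $b$ is read from $S$ has its corigging
changed by
\begin{equation}\label{eq:shift}
P\bigl(t(b),\,\nu(S\cdot b)-\nu(S)\bigr).
\end{equation}

We also quote Sakamoto's formula $E(u^\ka;X)=(\M\nu([X]))_\ka$ for ballot
sequences $X$ \cite[Proposition 4.1]{Sa}. A carrier in $B^\ka$ that has just
passed a factor $v\in B^\ka$ equals $v$. Hence
\begin{equation}\label{eq:energy}
E(v;b)=(\M\nu(S\cdot b))_\ka-(\M\nu(S))_\ka
\qquad\text{if $S$ ends with $v\in B^\ka$.}
\end{equation}
The empty state ends with $u^\ka$, by \eqref{eq:size}.

Two states are \textbf{$D$-close} if, for every string with corigging at most
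$D$, its two multiplicities are equal or are both at least $D$. For sequences
of states we write $S_N\sim S'_N$ if, for each $D$, they are $D$-close for
all large $N$.

\begin{lemma}\label{lem:close}
Fix $B$ and a path $b$. If $S_N\sim S'_N$, then for large $N$ the two states
end with the same element of $B$, and reading $b$ from them takes strings of
the same lengths at every step. Also, $S_N\cdot b\sim S'_N\cdot b$ implies
$S_N\sim S'_N$.
\end{lemma}
\begin{proof}
Let $D\ge3$. Two $D$-close states have singular strings at the same nodes, so
a step or an inverse step makes the same choices in both. It takes at most
one string from each node and shifts the others by at most $2$. The results
are thus $(D-2)$-close. Each claim involves a fixed number of steps.
\end{proof}

\subsection{Reading a ballot sequence}\label{sub:concat}

For a ballot sequence $X$ put $P_X=P(t(X),\nu([X]))\ge0$. For products of
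one-row tableaux the next lemma is \cite[Lemma C.3]{KSY}.

\begin{lemma}\label{lem:concat}
If $X$ is a ballot sequence, then $S\cdot X=[X]\cup(S+P_X)$ for every state
$S$.
\end{lemma}
\begin{proof}
We use induction on the steps. Let $Y$ be the ballot sequence read so far,
and put $P=P_Y$ and $\nu=\nu([Y])$. We must show that the extra strings $S+P$
do not change the next step. This is clear for Steps II and III.

Consider Step I, and let $l_a$ be the lengths chosen in $[Y]$. If the extra
strings first change the choice at color $a$, then one of them is singular
and has length $l$ with $l_a<l\le l_{a+1}$. So $P_{a,l}=0$. A string of $[Y]$
at this node would be singular, hence $\nu_{a,l}=0$. Lemma \ref{lem:vac}
gives $P_{a,l+1}=\nu_{a+1,l}=0$. Repeating this, we get
$P_{a,l'}=\nu_{a+1,l'}=0$ for $l\le l'\le l_{a+1}$.

If $l_{a+1}$ is finite, this contradicts the presence of the string chosen in
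color $a+1$. Otherwise the new letter is $a+1$, and $Y$ has $\#a=\#(a+1)$.
This contradicts the ballot property.
\end{proof}

In particular a ballot sequence $q$ has $m=\nu([q])$ and $\pi=P_q$, and
\begin{equation}\label{eq:power}
S\cdot q^N=[q]\cup([q]+\pi)\cup\cdots\cup([q]+(N-1)\pi)\cup(S+N\pi).
\end{equation}

\begin{lemma}\label{lem:stable}
Let $q,V$ be ballot sequences. At each node where $P_q$ vanishes, suppose
that $P_V$ vanishes, and that $[V]$ has a string only if $[q]$ has one. Then
$S\cdot q^N\sim S\cdot Vq^N$ for every $S$. This applies to $V=q$.
\end{lemma}
\begin{proof}
Both states contain $[q^N]$. The remaining strings are $S+N\pi$ in the first
and $([V]\cup(S+P_V))+N\pi$ in the second. Where $\pi>0$ their coriggings are
at least $N$. Where $\pi=0$ the two lists differ only by the strings of
$[V]$. These are singular, and $[q^N]$ has at least $N$ copies of each.
\end{proof}

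\subsection{Live strings and dead strings}\label{sub:profile}

Let $p$ be dominant and put $S_N=[p^N]$. The following is proved in
Appendix \ref{app:a}.

\begin{lemma}\label{lem:bound}
The lengths of the strings in $S_N$ are bounded independently of $N$.
\end{lemma}

\begin{proof}[Proof of Item 1 of Proposition \ref{prop:mean}]
By \eqref{eq:mean}, \eqref{eq:energy} and Lemma \ref{lem:bound}, we have
$e=\M m$ with $m$ finitely supported, and
\begin{equation}\label{eq:linear}
\nu(S_N)=Nm+O(1),\qquad P(Nt(p),\nu(S_N))=N\pi+O(1).
\end{equation}
Hence $m\ge0$. Choose a product $U$ of elements $u^{a,1}$ such that $Up$ is a
ballot sequence. As $p$ is dominant, every $Up^N$ is a ballot sequence. Its
vacancy numbers are $N\pi+O(1)$, so $\pi\ge0$.
\end{proof}

\begin{definition}\label{def:profile}
Suppose $p$ is integral. A \textbf{profile} of $p$ consists of a state $A$
and, for each block $\ka$, a weakly increasing sequence of integers
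$(c_{\ka,\alpha})_{\alpha\in\Z}$, with the following properties.
\begin{enumerate}
\item $c_{\ka,\alpha+m_\ka}=c_{\ka,\alpha}+\pi_\ka$. The number $c_{\ka,1}$ is
nonnegative and is at least every corigging of $A$ at $\ka$.
\item Put $S(j)=A\cup\{(\ka,c_{\ka,\alpha})\mid1\le\alpha\le j_\ka\}$. Then
$S(j)\cdot p=S(j+m)$ for every integer-valued $j\ge0$ supported on the blocks.
\item Every string of $A$ of length at least $2$ is shorter than some block of
its color.
\end{enumerate}
\end{definition}

By Lemma \ref{lem:concat} a ballot sequence $q$ has a profile with
$A=\emptyset$, in which $c_{\ka,1},\dots,c_{\ka,m_\ka}$ are the coriggings of
$[q]$. We denote it by $c(q)$. It satisfies $c_{\ka,0}\le0\le c_{\ka,1}$.

\begin{proposition}\label{prop:profile}
If $p$ is dominant, then $p^k$ has a profile for some $k\ge1$. If
$S_N\sim S_{N+1}$, we can take $k=1$.
\end{proposition}
\begin{proof}
Read $ppp\cdots$ from the empty state. Keep the strings at each node in a
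pile, and put each arriving string on top. It arrives singular, and the
strings that stay in a pile are all shifted equally. So the coriggings weakly
increase from top to bottom, and we may always take strings from the top.
Call a string \textbf{live} if it is taken at some later step, and
\textbf{dead} otherwise. In each pile the live strings lie above the dead
ones.

Let $A_N$ be the live part of $S_N$. Its number of strings at $\ka$ is the
largest later drop of $\nu_\ka$ below its present value. The corigging of a
live string is the drop of the vacancy number from now until the string is
taken. The estimates \eqref{eq:linear} also hold at the intermediate steps,
and $m,\pi\ge0$. So both drops are bounded. By Lemma \ref{lem:bound}, $A_N$
takes only finitely many values.

Deleting dead strings changes no later step. Thus $A_N$ determines $A_{N+1}$,
and the sequence $A_N$ is eventually periodic, say with period $k$. If
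$S_N\sim S_{N+1}$, then all late copies of $p$ are read with the same choices
of lengths, by Lemma \ref{lem:close}. These choices determine the two drops,
so $k=1$ will do.

Fix $A=A_N$ in the periodic range. Then $A\cdot p^k=A\cup Z$, where $Z$
consists of dead strings. By \eqref{eq:linear} we have $\nu(Z)=km$, so $p^k$
is integral. By \eqref{eq:shift},
\begin{equation}\label{eq:Z}
A\cdot p^{ki}=A\cup Z\cup(Z+k\pi)\cup\cdots\cup(Z+(i-1)k\pi),
\end{equation}
where the terms are listed from the top of the piles to the bottom. Let
$c_{\ka,1}\le c_{\ka,2}\le\cdots$ be the coriggings of $Z,Z+k\pi,\dots$ at
$\ka$, and extend this sequence quasi-periodically. This gives Item 1 of
Definition \ref{def:profile} for $p^k$. Item 2 follows by deleting dead
strings from \eqref{eq:Z} with $i$ large. A live string of length at least
$2$ can only be lengthened. By Lemma \ref{lem:bound} it finally becomes dead,
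and it then sits at a block. This gives Item 3.
\end{proof}

\subsection{Periods}\label{sub:period}

Fix the data $m,\pi$ of an integral path. A \textbf{period} is a pair $(d,j)$
of finitely supported functions with values in $\Z_{\ge0}$ such that $j$ is
supported on the blocks and, at each block, $(j_\ka,P(d,j)_\ka)$ is an integer
multiple of $(m_\ka,\pi_\ka)$. A \textbf{run} is a maximal interval of nodes
of one color that contains no null block.

\begin{lemma}\label{lem:period}
For every finite set $K$ of nodes there is a period $(d,j)$ such that $d$ has
support $K$. The function $P=P(d,j)$ is nonnegative and has the following
properties.
\begin{enumerate}
\item $P>0$ on every run that meets $K$.
\item If $K$ contains no flat node, then $P=0$ wherever $\pi=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $d$ be the indicator function of $K$. For $j$ supported on the blocks,
consider the equations
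\[
(\M\C j)_\ka+\frac{\pi_\ka}{m_\ka}\,j_\ka=(\M d)_\ka
\qquad(\ka\text{ a block}).
\]
Their matrix is positive definite, so they have a rational solution. They say
that $P_\ka=\pi_\ka j_\ka/m_\ka$ at the blocks.

We prove $j\ge0$ by a discrete maximum principle. Write $x^-=\max(-x,0)$. At
each node $P_\ka$ and $j_\ka$ are both $\ge0$ or both $\le0$. In either case
\[
(\Delta P^-+\C j^-)_\ka\le0.
\]
Indeed, in the first case the two diagonal terms vanish. In the second case
the left side is at most $-(\Delta P+\C j)_\ka=-d_\ka$. Multiply by
$w_a=a(n+1-a)$ and sum over all nodes. Since $2w_a-w_{a-1}-w_{a+1}=2$ and
$P^-$ is eventually constant, we get
\[
\sum_a w_aP^-_{a,1}+2\sum_\ka j^-_\ka\le0.
\]
Hence $j\ge0$, and $P\ge0$ by Lemma \ref{lem:vac}. A suitable positive
multiple of $(d,j)$ is a period.

Suppose $P_{a,l}=0$ at a node that is not a null block. Then $j_{a,l}=0$, so
$d_{a,l}=P_{a,l\pm1}=0$ by Lemma \ref{lem:vac}. Repeating this, we see that
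$d$ vanishes on the whole run. This proves Item 1.

For Item 2, note that $P=0$ at the null blocks. Apply Lemma \ref{lem:vac} to
$m$ and $\pi$ on a maximal interval of flat nodes. It shows that each finite
end of the interval is adjacent to a null block or to $l=0$. It also shows
that $\C j=0$ on the interval. So $P$ is linear there, vanishes at the adjacent
lengths, and is eventually constant. Hence it is zero.
\end{proof}

\subsection{Creation of a ballot sequence}\label{sub:create}

The next lemma says where a profile can be cut.

\begin{lemma}\label{lem:cut}
Let $(A,c)$ be a profile of $p\in B$. Let $d,j\ge0$ be integer-valued and
finitely supported, with $j$ supported on the blocks. Put $P=P(d,\nu(A)+j)$
and suppose
\begin{align}
c_{\ka,j_\ka}\le P_\ka&\le c_{\ka,j_\ka+1}&&\text{for every block $\ka$,}
\label{eq:window}\\
y&\le P_\ka&&\text{for every string $(\ka,y)$ of $A$.}\label{eq:room}
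\end{align}
Then there are ballot sequences $V$ of type $d$ and $q\in B$ with
$Vp\simeq qV$. They satisfy $[V]=S(j)$ and
$c(q)_{\ka,\alpha}=c_{\ka,\alpha+j_\ka}-P_\ka$.
\end{lemma}
\begin{proof}
By the hypotheses $S(j)$ is a rigged configuration of type $d$. So $S(j)=[V]$
for a ballot sequence $V$ with $P_V=P$. For $1\le\alpha\le m_\ka$ we have
\[
0\le c_{\ka,\alpha+j_\ka}-P_\ka\le c_{\ka,j_\ka}+\pi_\ka-P_\ka\le\pi_\ka.
\]
So these numbers are the coriggings of a ballot sequence $q\in B$. By
Lemma \ref{lem:concat},
\[
[qV]=S(j)\cup([q]+P)=S(j+m)=[Vp].
\]
A state ends with only one element of a given tensor product. Hence
$qV\simeq Vp$.
\end{proof}

\begin{proposition}\label{prop:create}
If $p$ has a profile and $h\ge1$, then a chain of transitions at nodes of
$K_h$ leads from $p$ to a ballot sequence.
\end{proposition}
\begin{proof}
We first solve \eqref{eq:window} in integers of arbitrary sign, with $d$
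supported on $K_h$. To do so we construct $P$ and $j$ one length at a time,
using the recurrence
\begin{equation}\label{eq:rec}
P_{a,l-1}+P_{a,l+1}=2P_{a,l}+\bigl(\C(\nu(A)+j)\bigr)_{a,l}.
\end{equation}
By \eqref{eq:vac} it expresses $d_{a,l}=0$. At a block that is not null,
$c_{\ka,\alpha}$ is unbounded in both directions. So for any integer $P_\ka$
we can choose $j_\ka\in\Z$ satisfying \eqref{eq:window}. At a null block
$c_{\ka,\alpha}$ is a constant $c_\ka$. There we put $j_\ka=0$ and need
$P_\ka=c_\ka$.

\textit{Lengths $l<h$.} Choose integers $P_{a,1}$, with $P_{a,1}=c_{a,1}$ at
null blocks. Once $P$ is known up to length $l$, choose $j$ at length $l$ for
all colors. If $l+1<h$, define $P_{a,l+1}$ by \eqref{eq:rec}, unless $(a,l+1)$
is a null block. In that case put $P_{a,l+1}=c_{a,l+1}$ and give up the
equation at $(a,l)\in K_h$.

\textit{Lengths $l\ge h$.} Start with $P=0$ at all large lengths, beyond $h$,
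the blocks and the strings of $A$. Work downwards in the same way. At a null
block $(a,l)$ that is not the longest of its color, put $P_{a,l}=c_{a,l}$ and
give up the equation at $(a,l+1)\in K_h$. At a null block that is the longest,
first compute $P_{a,l}$ from \eqref{eq:rec}. Then add one constant to all
$P_{a,l'}$ with $l'\ge l$ so that $P_{a,l}=c_{a,l}$. This disturbs none of the
conditions already arranged.

Now put $d=\Delta P+\C(\nu(A)+j)$. It is supported on $K_h$, and
$P=P(d,\nu(A)+j)$.

It remains to obtain $d,j\ge0$ and \eqref{eq:room}. Take a period $(d^0,j^0)$
such that $d^0$ has support $K_h$. Adding it to $(d,j)$ preserves
\eqref{eq:window}, by quasi-periodicity. By the definition of $K_h$ every run
meets $K_h$, except possibly a run that follows the longest block of its
color. Such a run contains no block, and it contains no string of $A$ by
Item 3 of Definition \ref{def:profile}. On all other runs $P(d^0,j^0)>0$. In
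particular $j^0>0$ at every block that is not null. At null blocks
\eqref{eq:room} already holds, by Item 1 of Definition \ref{def:profile}. So
Lemma \ref{lem:cut} applies after we add a large multiple of the period. The
relation $Vp\simeq qV$ is the required chain, by \eqref{eq:conj}.
\end{proof}

\subsection{Reversal of the chain}\label{sub:reverse}

We use the action of the symmetric group on crystals \cite{Ka}. For
$1\le i\le n$, if $\lambda=\#i-\#(i+1)\ge0$ in $p$, then
$s_i(p)=\tilde f_i^{\,\lambda}p$. The next lemma is a form of the Weyl group
symmetry of ref.~\cite{KTe} that does not assume evolvability.

\begin{lemma}\label{lem:weyl}
Suppose $\lambda\ge0$. Then $s_i(p^k)=s_i(p)^k$. If $Vp\simeq qV$, then
$V's_i(p)\simeq s_i(q)V'$ for some $V'$.
\end{lemma}
\begin{proof}
Put $F(X)=\tilde f_i^{\,\varphi_i(X)}X$. The tensor product rule gives
\[
F(XY)=\bigl(\tilde f_i^{\,\max(\varphi_i(X)-\varepsilon_i(Y),0)}X\bigr)F(Y),
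\qquad \varepsilon_i(p^k)=\varepsilon_i(p).
\]
So $F(p^{k+1})$ equals both $s_i(p^k)F(p)$ and $s_i(p)^kF(p)$. Next apply $F$
to $Vpp\simeq qVp$. We get
$V's_i(p)F(p)\simeq(\tilde f_i^{\,y}q)V'F(p)$ for some $y$, where
$V'=\tilde f_i^{\,\max(\varphi_i(V)-\varepsilon_i(p),0)}V$. Comparing weights
gives $y=\lambda$, and we cancel $F(p)$.
\end{proof}

\begin{proposition}\label{prop:reverse}
If $p\in B$ is dominant, there are $k\ge1$, a path $W$ and a ballot sequence
$Q\in B^{\ot k}$ such that $WQ\simeq p^kW$.
\end{proposition}
\begin{proof}
Define $X^*$ by reversing the order of the factors, rotating each tableau by
$180^\circ$ and replacing each letter $i$ by $n+2-i$. This reverses and
complements the word. So it preserves Knuth equivalence and hence $\simeq$,
and it exchanges highest and lowest weight elements.

Let $w_0$ be the longest permutation. The path $\hat p=w_0(p^*)$ is dominant.
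By Propositions \ref{prop:profile} and \ref{prop:create} we have
$V\hat p^{\,k}\simeq Q'V$ with a ballot sequence $Q'$. Apply
Lemma \ref{lem:weyl} along a reduced word of $w_0$. The hypothesis
$\lambda\ge0$ holds each time, because we start from a dominant weight. We
obtain $V'(p^*)^k\simeq w_0(Q')V'$, where $w_0(Q')$ has lowest weight. Now
apply $*$.
\end{proof}

\begin{proof}[Proof of Item 2 of Proposition \ref{prop:mean}]
By Lemma \ref{lem:concat},
$\nu(S\cdot p^{kN}W)=\nu(S\cdot W)+N\nu([Q])$ for every state $S$. A step
changes each value of $\M\nu$ by at most one. Hence the limit of
$\M\nu(S\cdot p^N)/N$ is $\M\nu([Q])/k$ for every $S$. Taking $S=\emptyset$
shows that this limit is $e$, so that
\begin{equation}\label{eq:Q}
\nu([Q])=km,\qquad P_Q=k\pi.
\end{equation}
Now take $S=[v]$, where $vp\simeq p'v$. Then \eqref{eq:energy} gives
$E(v;p)=e_\ka$, and $[vp^N]=[p'^Nv]$ gives $e(p')=e(p)$.
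\end{proof}

\section{Proof for the Path Itself}\label{sec:4}

\subsection{Extraction of a root}

\begin{proposition}\label{prop:root}
Let $p\in B$ be integral, and let $k,W,Q$ be as in
Proposition \ref{prop:reverse}. Then $Q=q^k$ for a ballot sequence $q\in B$,
and $Wq\simeq pW$.
\end{proposition}
\begin{proof}
Put $c=c(Q)$. By \eqref{eq:Q} we have
$c_{\ka,\alpha+km_\ka}=c_{\ka,\alpha}+k\pi_\ka$. We shall show that the factor
$k$ can be removed. To this end compare the states
\[
Y_N=[p^{kN}]\cdot W=[W]\cdot Q^N,\qquad
Y'_N=[p^{kN}]\cdot pW=[pW]\cdot Q^N.
\]
By \eqref{eq:power}, $\tilde m=\nu(Y'_N)-\nu(Y_N)$ does not depend on $N$. Put
$\tilde\pi=P(t(p),\tilde m)$.

(1) We claim that at every node
\begin{equation}\label{eq:prop}
m_\ka\tilde\pi_\ka=\pi_\ka\tilde m_\ka.
\end{equation}
Consider a string of $[p^{kN}]$ that is taken neither in reading $W$ nor in
reading $pW$. By \eqref{eq:shift}, its corigging in $Y'_N$ is its corigging in
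$Y_N$ plus $\tilde\pi_\ka$. The other strings of $Y_N$ and $Y'_N$ are bounded
in number and in corigging, uniformly in $N$.

At a null block, all but boundedly many strings of both states are singular,
and their number grows with $N$. Hence $\tilde\pi_\ka=0$. At a flat node
\eqref{eq:prop} is trivial.

Let $\pi_\ka>0$, and let $\gamma(y)$ be the number of $\alpha\ge1$ with
$c_{\ka,\alpha}\le y$. We put $\gamma=0$ if $\ka$ is not a block. For fixed
$y$ and large $N$, each of the two states has exactly $\gamma(y)$ strings at
$\ka$ with corigging at most $y$. For large $y$, the strings of $Y_N$ with
corigging greater than $y$ correspond to those of $Y'_N$ with corigging
greater than $y+\tilde\pi_\ka$. Therefore
\begin{equation}\label{eq:gamma}
\gamma(y+\tilde\pi_\ka)=\gamma(y)+\tilde m_\ka\qquad\text{for all large }y.
\end{equation}
Since $\gamma(y)=ym_\ka/\pi_\ka+O(1)$, this implies \eqref{eq:prop}.

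(2) We claim that $\tilde m_\ka=m_\ka$ and $\tilde\pi_\ka=\pi_\ka$ at every
block that is not null. Put $x=\tilde m-m$, so that $\C\M x=\pi-\tilde\pi$. By
\eqref{eq:prop} this equals $-\pi_\ka x_\ka/m_\ka$ at each block, and
$x_\ka=0$ if $m_\ka=0<\pi_\ka$.

Modify $\M x$ on each maximal interval of flat nodes. If the interval is
finite, interpolate linearly between the two adjacent lengths. If it is
infinite, continue the preceding value as a constant. Write the result as
$\M x'$. Then $x'=0$ at the flat nodes.

We now use Lemma \ref{lem:vac} twice. If $\pi_{a,l}>0$, none of $(a,l)$ and
$(a,l\pm1)$ is flat, so $x'_{a,l}=x_{a,l}$. If $(a,l)$ is a block, none of
$(a,l)$ and $(a\pm1,l)$ is flat, so $\C\M x'=\C\M x$ there. Thus $x'$ is
supported on the blocks, and
\[
\sum_\ka x'_\ka(\C\M x')_\ka
=-\sum_{\ka\text{ a block}}\frac{\pi_\ka}{m_\ka}\,x_\ka^2\le0.
\]
Positive definiteness gives $x'=0$, and the claim follows.

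(3) By (2) and \eqref{eq:gamma}, we have
$c_{\ka,\alpha+m_\ka}=c_{\ka,\alpha}+\pi_\ka$ at every block that is not null.
This holds first for large $\alpha$, and then for all $\alpha$ by the known
quasi-periodicity. At a null block it holds because $c_{\ka,\alpha}=0$ and
$m_\ka$ is an integer. In particular
$c_{\ka,m_\ka}=c_{\ka,0}+\pi_\ka\le\pi_\ka$. So the numbers
$c_{\ka,1},\dots,c_{\ka,m_\ka}$ are the coriggings of a ballot sequence
$q\in B$. By \eqref{eq:power}, $[q^k]=[Q]$, and hence $q^k=Q$.

Finally, $[Wq^{kN}]=[p^{kN}W]$ ends with $pW$, and
$[Wq^{kN+1}]=[p^{kN}Wq]$ ends with $Wq$. Lemmas \ref{lem:stable} and
\ref{lem:close} give $Wq\simeq pW$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:main} and \ref{th:few}]
Ballot sequences are integral. So each of Items 1 and 3 implies Item 4, by
Proposition \ref{prop:mean}. Item 4 implies Item 2 by
Proposition \ref{prop:root}.

Assume Item 2, say $Wq\simeq pW$, and put $S_N=[p^N]$. Then
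$S_N\cdot W=[W]\cdot q^N$, so $S_N\sim S_{N+1}$ by Lemmas \ref{lem:stable} and
\ref{lem:close}. For each $\ka$ and large $N$, the states $S_N$ and $S_{N+1}$
end with the same $v\in B^\ka$. If $vp\simeq p'v'$, then $S_{N+1}=S_N\cdot p$
also ends with $v'$. Hence $v'=v$, which is Item 3. Moreover $p$ has a profile
by Proposition \ref{prop:profile}. So Proposition \ref{prop:create} gives
Item 1 and Theorem \ref{th:few}.

The assertion on powers holds because $e(p^k)=ke(p)$ and $e(p)$ takes finitely
many rational values.
\end{proof}

\subsection{Uniqueness of carriers}

Let $q\in\Pm$ be a ballot sequence and $(d,j)$ a period. Since
$c(q)_{\ka,0}\le0\le c(q)_{\ka,1}$, the period satisfies \eqref{eq:window}.
Lemma \ref{lem:cut} then gives a ballot sequence $V$ with
\begin{equation}\label{eq:loop}
Vq\simeq qV,\qquad t(V)=d,\qquad\nu([V])=j.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:unique}]
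Let $p\in\Pm$. Choose a path $W$ and a ballot sequence $q\in\Pm$ with
$Wq\simeq pW$. Take a period such that $d$ has support $\{\ka\}$, and take $V$
as in \eqref{eq:loop}. Move $V$ through $W$ to get $WV\simeq V'W'$. Let
$v'\in B^\ka$ be the last factor of $V'$.

A periodic carrier in $B^\ka$ exists by Theorem \ref{th:main}. Let $v$ be any
of them, with $vp\simeq p'v$. By Item 2 of Lemma \ref{lem:period},
Lemma \ref{lem:stable} applies and gives $[vW]\cdot q^N\sim[vW]\cdot Vq^N$.
The first state equals $[p'^NvW]$, and the second equals
$[vp^NWV]=[vp^NV'W']$. They end with $vW$ and $v'W'$ respectively. By
Lemma \ref{lem:close}, $v=v'$ and $W=W'$. As $v'$ does not depend on $v$, the
periodic carrier is unique.

So $T_\ka$ is defined on $\Pm$, and it maps $\Pm$ to itself by
Proposition \ref{prop:mean}. Furthermore
\[
V'pW\simeq V'Wq\simeq WVq\simeq WqV\simeq pWV\simeq pV'W.
\]
Hence $V'p\simeq pV'$, that is, $T_\ka^{d_\ka}(p)=p$. So $T_\ka$ is a
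bijection. Two such maps commute, because the two carriers in a relation
$v_2v_1p\simeq p''v_2v_1$ can be exchanged by $R$.
\end{proof}

If $\pi>0$ everywhere, there are no flat nodes and no null blocks. So
Corollary \ref{cor:regular} follows from Theorem \ref{th:few} with $h=1$.

\subsection{The case of positive vacancy numbers}

Suppose $\pi>0$ at every node. For a finitely supported integer-valued $d$ put
$T^d=\prod_\ka T_\ka^{d_\ka}$. Consider the families $c=(c_{\ka,\alpha})$ of
weakly increasing integer sequences, one for each block, with
$c_{\ka,\alpha+m_\ka}=c_{\ka,\alpha}+\pi_\ka$. Let $\Jm$ be the set of these
families modulo the maps
\[
c_{\ka,\alpha}\longmapsto c_{\ka,\alpha+j_\ka}+(\M\C j)_\ka,
\]
where $j$ is integer-valued and supported on the blocks. In terms of the
riggings $-c_{\ka,1-\alpha}$, this is the set of \textbf{angle variables} of
ref.~\cite{KT}. Let $T^d$ act on $\Jm$ by
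$c_{\ka,\alpha}\mapsto c_{\ka,\alpha}-(\M d)_\ka$.

\begin{theorem}\label{th:ist}
There is a unique bijection $\Phi:\Pm\to\Jm$ that commutes with all $T^d$ and
sends each ballot sequence $q$ to the class of $c(q)$.
\end{theorem}
\begin{proof}
Let $q,q'\in\Pm$ be ballot sequences. We claim that $T^d(q)=q'$ if and only if
there is an integer-valued $j$, supported on the blocks, with
\begin{equation}\label{eq:angle}
c(q')_{\ka,\alpha}=c(q)_{\ka,\alpha+j_\ka}-P(d,j)_\ka.
\end{equation}
Take a period $(d^0,j^0)$ such that the support of $d^0$ contains that of $d$
and all the nodes $(a,1)$. Then $j^0>0$ at every block, by
Lemma \ref{lem:period}. Adding this period to $(d,j)$ does not change the
right side of \eqref{eq:angle}. By \eqref{eq:loop} it does not change
$T^d(q)$. So we may assume $d\ge0$, and also $j\ge0$ when $j$ is given.

If \eqref{eq:angle} holds, then $c(q')_{\ka,0}\le0\le c(q')_{\ka,1}$ gives
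\eqref{eq:window}. Lemma \ref{lem:cut} then gives $T^d(q)=q'$.

Conversely let $Vq\simeq q'V$ with $t(V)=d$. Since $\pi>0$, the path $q'$ has
$\#i>\#(i+1)$ for all $i$. So $q'^NV\simeq Vq^N$ is a ballot sequence for
large $N$, and therefore so is $V$. Let $N\to\infty$ in $[Vq^N]=[q'^NV]$,
using Lemma \ref{lem:concat}. At each block, the multiset
$\{c(q)_{\ka,\alpha}\}_{\alpha\ge1}$ is the union of the coriggings of $[V]$
and of $\{c(q')_{\ka,\alpha}+(P_V)_\ka\}_{\alpha\ge1}$. At the other nodes
$[V]$ has no strings. The coriggings of $[V]$ are at most $P_V$, so they come
first. This is \eqref{eq:angle} with $j=\nu([V])$.

By Corollary \ref{cor:regular}, every element of $\Pm$ is $T^d(q)$ for some
ballot sequence $q$. The claim shows that sending it to the class of
$c(q)-\M d$ is well defined and injective.

To prove surjectivity, take any family $c$. The function $\M d$ can take
arbitrary integer values on the blocks, so we can choose $d$ with
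$(\M d)_\ka=-c_{\ka,1}$. The terms of $c+\M d$ with $1\le\alpha\le m_\ka$ then
lie between $0$ and $\pi_\ka$. Hence $c+\M d=c(q)$ for a ballot sequence $q$.
\end{proof}

For $B=(B^{1,1})^{\ot L}$, Theorem \ref{th:unique},
Corollary \ref{cor:regular} and Theorem \ref{th:ist} are the three conjectures
recalled in \S\ref{sec:1}. The formulas for the periods and for $|\Pm|$ that
ref.~\cite{KT} derives from them therefore hold on these level sets.

\subsection{The case of rank one}

\begin{proof}[Proof of Corollary \ref{cor:rank1}]
Here $\pi_l=L\min(l,s)-2e_l$, and $e$ is concave with $e_0=0$. So $\pi_l/l$
weakly increases for $1\le l\le s$. For $l\ge s$ we have
$\pi_l\ge2\sum_{k>l}(k-l)m_k$. So a null block of length at least $s$ is the
longest block.

If $\pi_1>0$, it follows that $K_1=\{1\}$. This holds for odd $L$, because
$\pi_1=L-2e_1$ is then odd. If $\pi_2>0$, it follows that $K_h=\{h-1,h\}$ for
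$2\le h\le s$. In both cases these nodes are not flat, by
Lemma \ref{lem:vac}. Theorems \ref{th:few} and \ref{th:unique} give Items 1
and 2.

It remains to prove Item 3 when $\pi_2=0$. Let $g\ge2$ be the largest $l\le s$
with $\pi_l=0$. Then $e_l=lL/2$ for $l\le g$. Let $y_i$ be the number of $2$'s
in the $i$-th cell. Let $x_i$ be the number of $2$'s in a periodic carrier of
length $l\le g$ that has just passed this cell. The rule for $R$ reads
\[
H_i=\min(l-x_{i-1},y_i),\qquad x_i=x_{i-1}+H_i-\min(x_{i-1},s-y_i).
\]
Thus $H_i\le x_i$ and $H_{i+1}\le l-x_i$. Since $\sum_iH_i=lL/2$, all these
are equalities.

An evolvable path has a cell with $y_i=0$ or $y_i=s$ \cite{KS}. There $x_i=0$
or $x_i=l$ respectively. So, after a cyclic shift, $x_i=H_i=l$ for odd $i$ and
$x_i=H_i=0$ for even $i$, for all $l\le g$ at once. If $g=s$, then $y_i=x_i$,
and one more shift gives a ballot sequence.

Let $g<s$. Then $g$ is the shortest block, it is null, and
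$K_s=\{g-1,s-1,s\}$. The nodes $s-1$ and $s$ are not flat. We show that $g-1$
is not needed.

Read $ppp\cdots$ from the empty state and apply \eqref{eq:energy} for
$l\le g$. An odd cell raises $(\M\nu)_l$ by $l$, and an even cell leaves it
unchanged. So no string is shorter than $g$ between cells. An odd cell has
$y_i\ge g$, and its first $r\le g$ letters raise $(\M\nu)_l$ by $\min(l,r)$.
So a string reaches length $g$ exactly at the $g$-th letter of each odd cell.
At that moment the vacancy number at $g$ is lower by $g$ than at the start of
this cell. It returns to its old value at the end of the next cell. Hence the
profile of $p$ constructed in Proposition \ref{prop:profile} has $c_g=g$, and
$A$ has no string shorter than $g$.

In the proof of Proposition \ref{prop:create} with $h=s$, start from $P_1=1$.
Then \eqref{eq:rec} gives $P_l=l$ for $l\le g$. So $P_g=c_g$ holds without
giving up the equation at $g-1$. The run below $g$ contains no block and no
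string of $A$, so a period supported on $\{s-1,s\}$ completes the argument.
\end{proof}

\section{Discussions}\label{sec:5}

Theorem \ref{th:main} identifies the obstruction to creating a ballot
sequence. Every dominant path has a soliton content, but it may contain a
fractional number of solitons of some size. A ballot sequence can be reached
exactly when this does not happen. The proof also explains why two
consecutive time evolutions occur in ref.~\cite{T}. The recurrence
\eqref{eq:rec} is of second order. Its solutions coming from short and from
long strings can be joined once two consecutive equations are dropped.

Three questions are left open. First, at a flat node a path may have several
periodic carriers, and our chain may use a particular one. We have not shown
that an evolvable path on such a level set can always be moved by
single-valued time evolutions alone, except in the setting of
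Corollary \ref{cor:rank1}. Nor have we proved the finer conjecture of
ref.~\cite{KT} for level sets with vanishing vacancy numbers. Second, we give
no bound on the length of the chain. Third, the proofs use the algorithm and
the tableaux of type $A$, and we make no claim for the other affine types.

\appendix
\section{Proof of Lemma \ref{lem:bound}}\label{app:a}

Let $|p|$ be the number of letters of $p$. Fix a color $a$ and a length
$l\ge(an+2)|p|$, and put $u=u^{a,l}$. Let $X$ be a prefix of $ppp\cdots$ made
of whole factors, and let $uX\simeq X'v$. We first show that
\begin{equation}\label{eq:load}
\#_{>a}(v)\le(an+1)|p|.
\end{equation}

The promotion operator, applied to each factor, realizes the rotation of the
affine Dynkin diagram \cite{Sh}. It commutes with $R$ and permutes the
multiplicities of the letters cyclically. Let $\omega$ be its $(n+1-a)$-th
power. It carries the multiplicities of $1,\dots,a$ to those of the $a$
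largest letters, and $\omega(u)\omega(X)\simeq\omega(X')\omega(v)$.

The $i$-th row of $\omega(v)$ has entries at most $n+1-a+i$. So all the letters
$n+1-a+i$ of $\omega(X')$, followed by this row, form a weakly decreasing
subword. Hence
\[
G_a(\omega(X')\omega(v))\ge al+\#_{\le a}(X')
=al+\#_{\le a}(X)+\#_{>a}(v).
\]

On the other hand, take $a$ disjoint weakly decreasing subwords of
$\omega(X)$. Each changes its value at most $n$ times. So in all but at most
$an$ of the complete copies of $\omega(p)$, they use at most $a$ different
values. In such a copy they contain at most $\#_{\le a}(p)$ letters, because
$p$ is dominant. Allowing for one incomplete copy, we get
\[
G_a(\omega(u)\omega(X))\le al+\#_{\le a}(X)+(an+1)|p|.
\]
Since $R$ preserves $G_a$, this proves \eqref{eq:load}.

Let $b\in B^{r,s}$ be the factor that follows $X$. We claim that
$G_a(vb)\le al+\#_{\le a}(b)$. Take $a$ disjoint weakly decreasing subwords of
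$vb$. The bound is clear if they use no letter $>a$ of $b$. If one of them
does, then it contains at most $\#_{>a}(v)$ letters of $v$. Each of the others
contains at most $l$ letters of $v$. By \eqref{eq:load} the total length is
then at most $(a-1)l+\#_{>a}(v)+|p|\le al$.

By \eqref{eq:H} we obtain $H(vb)\ge s\min(a,r)-\#_{\le a}(b)$. Sum this over
the factors of $p^N$, and use \eqref{eq:energy} and \eqref{eq:size}. The result
is
\[
\sum_k\min(l,k)\,\nu(S_N)_{a,k}\ge\sum_k k\,\nu(S_N)_{a,k}.
\]
So no string of color $a$ in $S_N$ is longer than $l$. \qed

\end{document}
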